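\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\Rey}{\mathit{Re}}
\DeclareMathOperator{\Lim}{Lim}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{Spontaneous multifractal scaling in deterministic,\\ energy-conserving dyadic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct tree-indexed dyadic models of the three-dimensional Navier--Stokes equations in which intermittency is created by the dynamics. The models are deterministic, quadratic, local, energy conserving, scale invariant and spatially homogeneous, with ordinary viscosity and a constant force at the largest scale. They have Kolmogorov solutions, but these are unstable. For generic data in an explicit class, we prove that the limit of large time and vanishing viscosity is a multiplicative cascade. The exponents of the structure function are strictly concave, dissipation persists and concentrates on a fractal set, and velocity gradients obey Nelkin's law. In an oscillating version, which needs only four modes per cube, the time averages at every single cube scale anomalously. Finally, every concave scaling law satisfying a few explicit inequalities, such as that of She and L\'ev\^eque, is approximated arbitrarily well by one of these models.
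\end{abstract}

\section{Introduction}

Kolmogorov's 1941 theory predicts that the $p$-th moment of a turbulent velocity increment at scale $r$ behaves like $r^{p/3}$. Measurements give instead $r^{\zeta_p}$ with $\zeta_p$ strictly concave, see~\cite{Frisch}. The usual explanation is a multiplicative cascade, in which each eddy divides its energy flux unevenly among smaller ones~\cite{K62,Man,MS,SL}. The unevenness is postulated in these theories. The equations of motion are deterministic and treat all places and scales alike, so the problem is to obtain the cascade from equations of that kind. This paper does so for a class of dyadic models.

\paragraph{Dyadic models and anomalous dissipation.}
Katz and Pavlovi\'c~\cite{KP} attached one mode to each dyadic cube and coupled it to its father and its children. For the version with one mode per scale, the Kolmogorov state attracts the non-negative solutions and the dissipation survives the inviscid limit~\cite{CFP,CF}. Anomalous dissipation on the tree was proved in~\cite{BBFM}. These works find no departure from $\zeta_p=p/3$.

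\paragraph{Repeated coefficients.}
Our starting point is the paper of Bianchi and Morandin~\cite{BM}. They gave the children of each node different coupling coefficients, and showed that the unique constant finite-energy solution of the inviscid model is a multifractal cascade with fractal dissipation. The unevenness is thus written into the equations. They suggest in~\cite[Remark~1]{BM} that the coefficients should be seen as a snapshot of quantities which depend on time and on the solution, through the distribution of energy inside each eddy. They also ask for statistically stationary solutions. Later, Apolin\'ario, Chevillard and Mourrat~\cite{ACM} noted that they knew of no tree model reproducing turbulent scaling in a stationary and homogeneous setting.

\paragraph{Other dynamical models.}
The closest rigorous result on time averages is Mailybaev's solvable shell model~\cite{Mai}, where the ratios of consecutive modes follow decoupled limit cycles. That model is not a quadratic form in the modes, has no viscosity and does not conserve energy. As he points out, conservation of energy couples the ratios and is the main obstacle to the analysis. Families of intermittent fixed points of inviscid tree models are built in~\cite{AA,TCA}. With randomness at every scale, there is a perturbative theory for a stochastic shell model~\cite{Mai2}, and Armstrong and Zahedi~\cite{AZ} prove anomalous scaling for a passive scalar in a random flow. The Burgers equation is deterministic and intermittent, but its shocks give the piecewise linear law $\min(p,1)$, see~\cite{Bor}. We know of no earlier deterministic, homogeneous, energy-conserving quadratic model whose viscous solutions are proved to select a multifractal cascade.

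\paragraph{Homogeneous models.}
We divide each cube into $N=\lambda^3$ subcubes, and give it an amplitude $v_j$ and finitely many internal modes $Z_j$. The nonlinearity is a quadratic form which conserves energy, couples only fathers and children, and scales like that of Navier--Stokes. A symmetry group of the forced equations acts transitively on the cubes of each generation. We call such a system a \emph{homogeneous model}; the equations are~\eqref{e:model}. On the invariant subspace $Z=0$ it is the Katz--Pavlovi\'c model.

Data are \emph{admissible} if the amplitudes are positive and do not increase towards small scales, and the internal modes are small compared with them. They are \emph{generic} if each $Z_j$ avoids a finite union of proper subspaces. Such data exist arbitrarily close to rest and to the Kolmogorov state.

\paragraph{Main results.}
All limits below are taken as $t\to\infty$ first and $\nu\to0$ afterwards, and $C_0$ is an absolute constant. Complete statements are in Sections~\ref{s:structure} and~\ref{s:fractal}.

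\begin{thm}\label{t:A}
Let $\lambda$ be a power of $2$, and let $W_1,\dots,W_N\in[C_0/\lambda,\lambda]$ have average $\langle W\rangle=1$. There is a homogeneous model in which every solution with generic admissible data converges to a multiplicative cascade with these weights. Its exponents are
\[
\zeta_p=\frac p3-\log_\lambda\langle W^{p/3}\rangle .
\]
The mean dissipation has a positive limit, carried by a set of Hausdorff dimension $3-\langle W\log_\lambda W\rangle$. The $p$-th moment of the velocity gradient is of order $\nu^{p-s}$, where $s+\zeta_s=2p$. In the same model, admissible data with $Z=0$ give $\zeta_p=p/3$.
\end{thm}

Here each solution settles on one of many equivalent spatial patterns. In the next result the pattern keeps moving, and the anomaly is seen by a fixed probe, as in an experiment.

\begin{thm}\label{t:B}
There is a homogeneous model with four real modes per cube such that, for generic admissible data and for every cube $j$, the limiting time averages satisfy
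\[
\frac{\text{average of }v_j^4}{(\text{average of }v_j^2)^2}\ \geq\ \tfrac12\,(1.01)^{|j|},
\]
where $|j|$ is the generation of the cube. Kolmogorov scaling would keep this ratio bounded.
\end{thm}

\begin{thm}\label{t:C}
Let $P\geq3$ and let $\zeta\in C^1[0,P]$ be concave, with
\[
\zeta(0)=0,\qquad\zeta(3)=1,\qquad0<\zeta'<\tfrac23,\qquad c\coloneqq\zeta(P)-P\zeta'(P)\leq3 .
\]
Then $\zeta$ is a uniform limit on $[0,P]$ of the exponents of models as in Theorem~\ref{t:A}. If $c+\zeta'(0)<1$, it is also approximated, to any accuracy, by the scaling of the time averages at every single cube of a homogeneous model.
\end{thm}

So the structural properties listed above suffice to produce anomalous exponents, and they leave the values of the exponents almost free. Any derivation of particular values must use more about the equations.

The results have limits. The models are designed, in the spirit of Tao's quadratic circuits~\cite{Tao}, and are not derived from the fluid equations. The ratio $\lambda$ is large, though fixed. For time averages we confine the upper and lower exponents to a short interval, and do not prove that they coincide.

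Section~\ref{s:models} defines the models. Section~\ref{s:wp} contains the main estimates, which control the ratios of consecutive amplitudes uniformly in the viscosity. Section~\ref{s:structure} treats the structure function and Section~\ref{s:fractal} the dissipation. The internal dynamics is constructed in Appendix~\ref{a:cells}.

\section{The models}\label{s:models}

\subsection{Abstract model}

Let $\lambda$ be a power of $2$, $N=\lambda^3$ and $\delta=\lambda^{-2}$. Let $G$ be an abelian group of order $N$ and $J=\bigcup_{n\geq0}G^n$ the tree of words. We write $|j|$ for the generation of $j$, $\jb$ for its father, $\cO_j=\{(j,g):g\in G\}$ for its children, and $k\leq j$ if $k$ is $j$ or an ancestor of $j$. Brackets $\langle\cdot\rangle$ denote the average over $G$ or over a set of children.

\begin{defi}
A \emph{cell} consists of a finite-dimensional Euclidean space $E$ with an orthogonal action of $G$, an equivariant vector field $F(\xi)=A\xi+B(\xi)$, and a linear form $\ell$. Here $A$ is linear, $B$ is homogeneous quadratic with $\xi\cdot B(\xi)=0$, and $\sum_g\ell(g\xi)=0$.
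\end{defi}

Given a cell and $\eta>0$, the \emph{homogeneous model} with viscosity $\nu>0$ has unknowns $V_j=(v_j,Z_j)\in\R\times E$. With $n=|j|$, its equations are
\begin{equation}\label{e:model}
\begin{aligned}
v_j'&=\lambda^nb_jv_\jb-\lambda^{n+1}\langle b_kv_k\rangle_{k\in\cO_j}-\eta\lambda^{n+2}Z_j\cdot AZ_j-\nu\lambda^{2n}v_j,\\
Z_j'&=\lambda^{n+2}\bigl(v_jAZ_j+B(Z_j)\bigr)-\nu\lambda^{2n}Z_j,
\end{aligned}
\end{equation}
where $b_{(j,g)}=v_j+\ell(gZ_j)$. The convention $b_\emptyset=v_{\bar\emptyset}=1$ puts a unit force on the root.

The nonlinearity conserves energy. Setting $|V_j|^2=v_j^2+\eta|Z_j|^2$, we have
\begin{equation}\label{e:energy}
\frac12\frac d{dt}|V_j|^2=\Pi_j-\langle\Pi_k\rangle_{k\in\cO_j}-\nu\lambda^{2|j|}|V_j|^2,
\qquad\Pi_j\coloneqq\lambda^{|j|}b_jv_\jb v_j .
\end{equation}
It is scale invariant. For a word $i$ and $c>0$, the family $c\lambda^{|i|}V_{ij}(ct)$ satisfies the same inviscid equations away from the root, and the same viscous ones if $c=\lambda^{-2|i|}$.

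Finally, fix $j\in J$ and $h\in G$. Replacing $Z_j$ by $hZ_j$ and moving each subtree $(j,g)$ to the position $(j,gh^{-1})$ maps solutions to solutions. These symmetries generate a group which is transitive on every generation. This is what we mean by homogeneity.

\subsection{Physical space}

Identify the nodes with the $\lambda$-adic cubes $Q_j\subset[0,1]^3$, of side $\lambda^{-|j|}$. We regard $V_j$ as a velocity increment across $Q_j$. The corresponding orthonormal wavelet coefficient is $N^{-|j|/2}V_j$, and the energy is $\frac12\sum_jN^{-|j|}|V_j|^2$. In wavelet coefficients, and up to the unit of time, the first two terms of~\eqref{e:model} are those of~\cite{BM} with ratio $\lambda$, the physical exponent $5/2$, and the solution-dependent coefficients
\[
d_j\coloneqq b_j/v_\jb,\qquad\langle d_k\rangle_{k\in\cO_j}=1 .
\]
As in~\cite{BM}, we define the structure function through the wavelet coefficients:
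\[
S_p(n,t)\coloneqq N^{-n}\sum_{|j|=n}|v_j(t)|^p .
\]
Its exponent is $\zeta_p$ if it behaves like $\lambda^{-n\zeta_p}$. Our solutions satisfy $v_j\leq|V_j|\leq Cv_j$, so including the internal modes would not change the exponents.

\subsection{Choice of the cell}

We treat two cases together. In the \emph{steady case}, $N=2^m$ and $H=G=\{\pm1\}^m$. In the \emph{rotating case}, $H$ is the unit circle and $G$ is the group of $N$-th roots of unity. Integrals over $H$ use the uniform probability measure.

\begin{defi}
A \emph{profile} is a function $W:H\to[C_0/\lambda,\lambda]$ with $\int W=1$. Put $q_-=\lambda^{2/3}\min W^{1/3}$. In the rotating case, let $L$ be the Lipschitz constant of $\log W$. We then also require that $W^{2/3}$ be a trigonometric polynomial of degree less than $N$, and that
\[
\vartheta\coloneqq L/q_-\leq1/C_0 .
\]
In the steady case we set $L=\vartheta=0$.
\end{defi}

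To a profile we associate
\begin{gather*}
D=\frac{W^{2/3}}{\int W^{2/3}},\qquad M=\int D^{3/2},\qquad\kappa_*=(\delta M)^{2/3},\\
d_-=\tfrac12\min D,\qquad d_+=2\max D,\qquad\zeta_p=\frac p3-\log_\lambda\int W^{p/3}.
\end{gather*}
Thus $W=D^{3/2}/M$ and $1\leq M\leq\sqrt{d_+}$. Since $\pi L/N\leq\vartheta$, comparing an integral with its Riemann sum gives
\begin{equation}\label{e:riemann}
\Bigl|\log\langle W(gh)^s\rangle_{g\in G}-\log\int W^s\Bigr|\leq s\vartheta,\qquad h\in H,\ s\geq0 .
\end{equation}

The next proposition, proved in Appendix~\ref{a:cells}, contains all that we use about the cell. The function $\beta$ will represent the influence of the rest of the tree.

\begin{prop}\label{p:cell}
There is an absolute constant $C_1$, independent of $C_0$, with the following property. For every profile there are a cell, constants $r_0,C_F>0$, a finite union $\mathcal S$ of proper subspaces of $E$, and a frequency $\omega$, with $\omega=0$ in the steady case and $0<\omega\leq\kappa_*$ in the rotating case, such that any solution of
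\begin{equation}\label{e:cell}
\frac{d\xi}{d\tau}=F(\xi)-\beta(\tau)\xi,\qquad|\xi(0)|\leq r_0,
\end{equation}
with $\beta$ continuous and $\beta\geq-d_-/C_1$, satisfies the following. Put $d_g=1+\ell(g\xi)$.
\begin{enumerate}
\item[(A)] For all $\tau$ and $g$,
\[
|\xi|+|\xi\cdot A\xi|\leq C_F,\qquad d_-\leq d_g\leq d_+,\qquad\ell(gF(\xi))\geq-d_g/10 .
\]
\item[(B)] If $\xi(0)\notin\mathcal S$ and $\bar\beta\coloneqq\limsup_{\tau\to\infty}|\beta|\leq d_-/C_1$, then
\[
\limsup_{\tau\to\infty}\Bigl|\log\frac{d_g}{D(ge^{i\omega\tau}h_0)}\Bigr|\leq\frac{C_1\bar\beta}{d_-},\qquad
\limsup_{\tau\to\infty}|\xi\cdot A\xi|\leq C_F\bar\beta,
\]
where $h_0\in H$ depends only on $\xi(0)$.
\end{enumerate}
For $D(e^{i\phi})=1+\frac15\cos\phi$ one can take $E=\C\times\R$, $\mathcal S=\{z=0\}$ and
\begin{equation}\label{e:four}
F(z,w)=\Bigl(\frac{(1-w)z}{100}+i\omega z,\ \frac{|z|^2-w}{100}\Bigr),\qquad\ell(z,w)=\frac{\operatorname{Re}z}5 .
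\end{equation}
\end{prop}

From now on we fix a profile, its cell, and $\eta=\delta^2/C_F$.

\begin{defi}
Initial data are \emph{admissible} if $0<v_j(0)\leq v_\jb(0)$ and $|Z_j(0)|\leq r_0v_j(0)$ for all $j\in J$. They are \emph{generic} if $Z_j(0)\notin\mathcal S$ for all $j$.
\end{defi}

\section{Well-posedness and regularity}\label{s:wp}

Constants implied by $O(\cdot)$ are absolute. Unless we say otherwise, $C$ and $\asymp$ may depend on the model and on $p$, but not on $\nu$, on the node or on the data. Set
\[
R=5\lambda\sqrt{d_+},\qquad\kb=\delta R,\qquad\epsilon=\kb/d_- .
\]
From $D=(MW)^{2/3}$, the bounds on $W$, and $1\leq M\leq\sqrt{d_+}$, we get
\begin{equation}\label{e:small}
\delta\leq\kappa_*\leq\kb\leq\epsilon\leq15\,C_0^{-2/3}.
\end{equation}
The constant $C_0$ is chosen last. Hence $\epsilon$ and $\vartheta$ may be assumed smaller than any given absolute constant.

Following~\cite{Mai}, we use ratios of amplitudes and an intrinsic time at each node:
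\[
a_j=\lambda^{|j|+2}v_j,\qquad q_j=\frac{a_j}{a_\jb}=\frac{\lambda v_j}{v_\jb},\qquad\xi_j=\frac{Z_j}{v_j},\qquad\tau_j=\int_0^ta_j\,dt,
\]
with $a_{\bar\emptyset}=\lambda$. We also write
\[
\kappa_j=\delta\langle d_kq_k\rangle_{k\in\cO_j},\qquad e_j=-\eta\,\xi_j\cdot A\xi_j,\qquad\beta_j=\frac{d_j}{q_j^2}-\kappa_j+e_j .
\]
Then~\eqref{e:model} says that $a_j'/a_j=a_j\beta_j-\nu\lambda^{2|j|}$, and that $\xi_j$ solves~\eqref{e:cell} in the time $\tau_j$ with $\beta=\beta_j$. Consequently
\begin{equation}\label{e:q}
q_j'=a_\jb\bigl[d_j-(\kappa_j-e_j)q_j^2-\beta_\jb q_j\bigr]-\gamma_jq_j .
\end{equation}
Here $\beta_{\bar\emptyset}=0$, $\gamma_\emptyset=\nu$, and $\gamma_j=(1-\delta)\nu\lambda^{2|j|}$ for $j\neq\emptyset$. Note that $\gamma_k\leq\gamma_j/\delta$ for $k\in\cO_j$.

\subsection{Global solutions}

A \emph{solution} is a family of $C^1$ functions on $[0,\infty)$ satisfying~\eqref{e:model}, such that $\sup_j(\lambda/2)^{-|j|}|V_j(t)|$ is locally bounded in time.

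\begin{thm}\label{t:wp}
For every $\nu>0$ and all admissible data there is a unique solution. For all $j$ and $t$,
\begin{equation}\label{e:apriori}
0<q_j\leq R,\qquad0\leq\kappa_j\leq\kb,\qquad|e_j|\leq\delta^2,\qquad\beta_j\geq-2\kb,
\end{equation}
and $\xi_j$ satisfies (A). Moreover $\sup_{t\geq1}\max_{|j|=n}|V_j(t)|$ decays faster than any exponential in $n$.
\end{thm}

The proof rests on an invariant region, which expresses that a large ratio is always drained by its children. The use of a power in the boundary curve to absorb the viscous terms is borrowed from Barbato, Morandin and Romito~\cite{BMR}. Let
\[
\chi(q)=\frac q{1+q/10},\qquad\Phi_j=\langle d_k\chi(q_k)\rangle_{k\in\cO_j},\qquad\varphi(q)=2.1\Bigl(\frac qR\Bigr)^{1/\delta}-0.1 .
\]

\begin{lem}\label{l:region}
Truncate~\eqref{e:model} by setting $V_j=0$ for $|j|>n_*$. If $n_*$ is large enough, depending on $\nu$, the truncated solution with admissible data is global. It satisfies~\eqref{e:apriori} and (A) for $|j|\leq n_*$, and
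\begin{equation}\label{e:region}
q_j<R\quad(|j|\leq n_*),\qquad\Phi_j>\varphi(q_j)\quad(|j|<n_*).
\end{equation}
\end{lem}

\begin{proof}
Initially $q_j\leq\lambda\leq R/5$, so $\varphi(q_j)<0<\Phi_j$. As long as all $d_j$ are positive and $0<q_j\leq R$, we have $0\leq\kappa_j\leq\kb$. Since $2\kb<d_-/C_1$, a continuity argument then gives (A) and~\eqref{e:apriori}. In particular $d_j\geq d_-$, $a_j\leq\lambda R^{|j|+1}$, and $a_j$ decreases at most exponentially. So we only have to exclude a first time at which one of the inequalities~\eqref{e:region} becomes an equality.

At such a time and node, $q_j\geq21^{-\delta}R\geq0.99R$. As $\delta R^2=25d_+$, it follows that $|\beta_j|\leq2\kb$. Put $\Phi_j=0$ if $|j|=n_*$. Using $\kappa_j\geq\delta\Phi_j$ and $-\beta_\jb\leq\delta R+\delta^2$ in~\eqref{e:q}, we obtain
\begin{equation}\label{e:qup}
\frac{q_j'}{q_j}\leq\delta a_j\Bigl[\frac{d_+}{\delta q_j^2}-\Phi_j+\delta+\frac{R+\delta}{q_j}\Bigr]-\gamma_j\leq\delta a_j(1.1-\Phi_j)-\gamma_j .
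\end{equation}

Suppose that $q_j=R$. If $|j|<n_*$, then $\Phi_j\geq\varphi(R)=2$, so $q_j'<0$. If $|j|=n_*$, then $a_j\leq\lambda R^{n_*+1}$ and $\gamma_j\geq\frac12\nu\delta^{-n_*}$. Since $\delta R<1$, again $q_j'<0$ for large $n_*$. Both conclusions are impossible at a first contact.

Suppose that $\Phi_j=\varphi(q_j)$, so that $0<\Phi_j\leq2$. Let $\gamma$ be the common value of $\gamma_k$ on $\cO_j$. By~\eqref{e:qup},
\[
\frac d{dt}\varphi(q_j)\leq a_j(\Phi_j+0.1)(1.1-\Phi_j)-\gamma\Phi_j\leq0.36\,a_j-\gamma\Phi_j .
\]
For $k=(j,g)$ we have $d_k'=a_j[\ell(gF(\xi_j))+\beta_j(1-d_k)]$. Hence (A) gives
\[
\langle d_k'\chi(q_k)\rangle\geq-a_j\bigl(\Phi_j/10+O(\kb)\bigr).
\]
Next, $\chi'=(1-\chi/10)^2$, $q\chi'\leq\chi\leq10$ and $q^2\chi'=\chi^2$. So~\eqref{e:q} gives
\[
\langle d_k\chi'(q_k)q_k'\rangle\geq a_j\bigl[\langle d_k^2(1-\chi(q_k)/10)^2\rangle-O(\kb)\bigr]-\gamma\Phi_j .
\]
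By Cauchy--Schwarz and $\langle d_k\rangle=1$, the last average is at least $(1-\Phi_j/10)^2\geq0.64$. Altogether
\[
\Phi_j'\geq(0.44-O(\kb))a_j-\gamma\Phi_j>\frac d{dt}\varphi(q_j),
\]
which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wp}]
The lemma bounds each coordinate and its derivative uniformly in $n_*$. It also bounds each $v_j$ from below on bounded time intervals. A diagonal subsequence therefore converges to a family satisfying~\eqref{e:model}, \eqref{e:apriori} and (A). This family is a solution because $R/\lambda=\kb\lambda\leq\lambda/2$.

Consider two solutions with the same data at a time $t_0$. Let $\Delta$ be the supremum of $(\lambda/2)^{-|j|}|V_j-\tilde V_j|$ over all $j$ and over $[t_0,t_0+t]$. Duhamel's formula gives
\[
\Delta\leq C\Delta\sup_n\,(\lambda^2/2)^n\min\{t,\nu^{-1}\lambda^{-2n}\},
\]
with $C$ depending on local bounds for the two solutions. The supremum tends to $0$ with $t$, which proves uniqueness.

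Finally let $\mathcal R_j=a_j/(\nu\lambda^{2|j|})$. For $k\in\cO_j$ we have $a_k'\leq(d_++\kb^2)a_j^2-\nu\lambda^{2|k|}a_k$. Since $(d_++\kb^2)\delta^2\leq1$,
\begin{equation}\label{e:tail}
\mathcal R_k\leq\kb\,\mathcal R_j,\qquad\mathcal R_k'\leq\nu\lambda^{2|k|}(\mathcal R_j^2-\mathcal R_k).
\end{equation}
The first inequality bounds $\mathcal R_j$ by a multiple of $\kb^{|j|}$. By the second, a bound of order $s^{|j|}$ on $[t_0,\infty)$ improves to one of order $s^{2|j|}$ on $[t_1,\infty)$, for any $t_1>t_0$. Iterating gives the decay.
\end{proof}

\subsection{The inertial range}

Let the data be admissible and generic. For each $j$ we have $a_j'\geq d_-a_\jb^2-C_{j,\nu}a_j$. By induction $\liminf_{t\to\infty}a_j>0$, and so $\tau_j\to\infty$. We measure the local importance of viscosity by
\[
\rho_j\coloneqq\frac{\gamma_j}{\liminf_{t\to\infty}a_\jb},\qquad\cI\coloneqq\{j\in J:\rho_j\leq\kb\}.
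\]
Since $q_j\leq R$, we have $\rho_k\geq2\rho_j$ for $k\in\cO_j$. Thus $\cI$ is a finite subtree. Siblings have the same $\rho$.

Let $h_j\in H$ be the element that (B) associates with $\xi_j(0)$. Define $D_\emptyset=1$ and
\[
D_{(j,g)}(t)=D(ge^{i\omega\tau_j(t)}h_j),\qquad W_j=\frac{D_j^{3/2}}M,\qquad q_j^*=\sqrt{\frac{D_j}{\kappa_*}}=\lambda^{2/3}W_j^{1/3}\geq q_- .
\]
We shall show that $\sigma_j\coloneqq q_j/q_j^*$ and $d_j/D_j$ become close to $1$. Put
\[
o_j\coloneqq\max\Bigl\{\limsup_{t\to\infty}|\log\sigma_j|,\ \epsilon^{-1/2}\limsup_{t\to\infty}\Bigl|\log\frac{d_j}{D_j}\Bigr|\Bigr\}.
\]

\begin{thm}\label{t:inertial}
There is $\alpha>0$, depending only on the model, such that
\[
o_j\leq O(\vartheta)+C\rho_j^\alpha,\qquad j\in\cI .
\]
For each fixed $j\in J$, $\rho_j\to0$ as $\nu\to0$.
\end{thm}

The proof needs two lemmas. Both use the following form of~\eqref{e:q}:
\begin{equation}\label{e:sigma}
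\sigma_j'=\frac{a_\jb D_j}{q_j^*}\,\mathcal B_j,\qquad
\mathcal B_j=\frac{d_j}{D_j}-\frac{\kappa_j-e_j}{\kappa_*}\sigma_j^2-\frac{\beta_\jb+\psi_j}{\kappa_*q_j^*}\sigma_j,
\end{equation}
where $\psi_j=(\gamma_j+D_j'/2D_j)/a_\jb$. Since $\omega\leq\kappa_*$, for large $t$
\begin{equation}\label{e:psi}
\frac{|\psi_j|}{\kappa_*q_j^*}\leq\frac{2\rho_j}{\kappa_*q_-}+\vartheta .
\end{equation}
The factor in front of $\mathcal B_j$ is bounded away from zero for large $t$. Hence $\limsup\sigma_j\leq s$ as soon as, for large $t$, $\mathcal B_j$ is below a negative constant whenever $\sigma_j\geq s$. The same principle gives lower bounds.

Let $\sigma_0=\frac12\sqrt{\kappa_*/\kb}\leq\frac12$. As $q_-^2=2d_-/\kappa_*$, we have $q_-\sigma_0=(2\epsilon)^{-1/2}$.

\begin{lem}\label{l:crude}
For $j\in\cI$, as $t\to\infty$,
\[
\liminf\sigma_j\geq\sigma_0,\qquad\limsup|\log(d_j/D_j)|\leq6C_1\epsilon,\qquad\limsup|\beta_j|\leq6\kb .
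\]
Moreover $d_j/q_j^2\leq5\kb$ and $q_j\geq1$ for large $t$, and $\rho_k\leq\rho_j/\delta$ for $k\in\cO_j$.
\end{lem}

\begin{proof}
We argue by induction from the root, where $d_\emptyset=D_\emptyset$ and $\beta_{\bar\emptyset}=0$. The bound on $\beta_\jb$ and (B) give the bound on $d_j/D_j$. If $t$ is large and $\sigma_j\leq\sigma_0$, then
\[
\mathcal B_j\geq1-O(\epsilon)-\frac{2\kb\sigma_0^2}{\kappa_*}-\frac{9\kb\sigma_0}{\kappa_*q_-}-\vartheta=\frac12-O(\sqrt\epsilon+\vartheta)\geq\frac14 .
\]
So $\liminf\sigma_j\geq\sigma_0$, and for large $t$
\[
d_j/q_j^2=\kappa_*(d_j/D_j)\sigma_j^{-2}\leq5\kb,\qquad q_j\geq q_-\sigma_0/2\geq1 .
\]
The first inequality and~\eqref{e:apriori} bound $\beta_j$. The second and $\gamma_k\leq\gamma_j/\delta$ bound $\rho_k$.
\end{proof}

Since also $\sigma_j\leq R$, there is $\Theta\geq1$, depending only on the model, with $o_j\leq\Theta$ on $\cI$. The next lemma is a dynamical counterpart of the contraction in the backward recursion of~\cite{BM}.

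\begin{lem}\label{l:contract}
There is an absolute constant $C_2\geq1$ with the following property. Let the children of $j$ belong to $\cI$. Suppose that $o>o_i$ whenever $i$ is $j$, its father, one of its siblings or one of its children. If
\[
\theta\coloneqq\min(o,1)\geq C_2(\vartheta+\rho_j/\kappa_*),
\]
then $o_j\leq o-\theta/4$.
\end{lem}

\begin{proof}
All inequalities are for large $t$. If $j$ is the root, the terms involving $\jb$ are absent. For the nodes $i$ in the statement, the hypothesis and Lemma~\ref{l:crude} give
\[
|\log\sigma_i|\leq o,\qquad|\log(d_i/D_i)|\leq\sqrt\epsilon\,\theta,\qquad\sigma_i\geq\sigma_0/2 .
\]
For $i\in\{j,\jb\}$ write $\beta_i=\kappa_*(X_i-Y_i)+e_i$, where
\[
X_i=\frac{d_i}{D_i}\sigma_i^{-2},\qquad Y_i=\frac{\kappa_i}{\kappa_*}=\Bigl\langle\frac{d_k}{D_k}W_k\sigma_k\Bigr\rangle_{k\in\cO_i}.
\]
By~\eqref{e:riemann}, for large $C_2$,
\begin{equation}\label{e:Y}
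|\log Y_i|\leq o+\theta/10,\qquad Y_i\geq\sigma_0/4 .
\end{equation}
Thus $|\log(X_i/Y_i)|\leq4o$. Since $1-e^{-4o}\leq4\theta$,
\begin{equation}\label{e:XY}
-4\theta Y_i\leq X_i-Y_i\leq4\theta X_i .
\end{equation}

Both $\kappa_*X_i$ and $\kappa_*Y_i$ are at most $5\kb$, and (B) gives $\limsup|e_i|\leq\delta^2\limsup|\beta_i|$. Therefore $\limsup|\beta_i|\leq21\kb\theta$ and $|e_i|\leq\epsilon\delta\theta$. Applying (B) at $\jb$,
\[
\epsilon^{-1/2}\limsup|\log(d_j/D_j)|\leq21C_1\sqrt\epsilon\,\theta\leq o-\theta/4 .
\]

It remains to bound $\sigma=\sigma_j$. Put $\epsilon_1=\sqrt\epsilon+1/C_2$. We have $\kappa_*\geq\delta$, and $\kappa_j\geq\delta$ because $q_k\geq1$ on $\cO_j$. So~\eqref{e:sigma} and~\eqref{e:psi} yield
\[
\mathcal B_j=1+O(\epsilon_1\theta)-\bigl(1+O(\epsilon_1\theta)\bigr)Y_j\sigma^2-\frac{X_\jb-Y_\jb}{q_j^*}\sigma+O(\epsilon_1\theta)\sigma .
\]

Suppose that $\log\sigma\geq o-\theta/4$. Then~\eqref{e:Y} gives $Y_j\sigma^2\geq e^{0.4\theta}$, $Y_j\sigma\geq\frac12$ and $Y_\jb\leq2\sigma$. By~\eqref{e:XY},
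\[
-\frac{X_\jb-Y_\jb}{q_j^*}\sigma\leq\frac{8\theta}{q_-Y_j}\,Y_j\sigma^2=O(\sqrt\epsilon\,\theta)Y_j\sigma^2 .
\]
Hence $\mathcal B_j\leq Y_j\sigma^2[e^{-0.4\theta}-1+O(\epsilon_1\theta)]\leq-\theta/10$, if $\epsilon_1$ is small enough.

Suppose that $\log\sigma\leq-o+\theta/4$. Then $\sigma\leq1$, $Y_j\sigma^2\leq e^{-0.4\theta}$ and $\sigma\leq2\sigma_\jb$. By~\eqref{e:XY},
\[
\frac{X_\jb-Y_\jb}{q_j^*}\sigma\leq\frac{O(\theta)}{q_-\sigma_\jb}=O(\sqrt\epsilon\,\theta).
\]
Hence $\mathcal B_j\geq1-e^{-0.4\theta}-O(\epsilon_1\theta)\geq\theta/10$. The two cases give $\limsup|\log\sigma|\leq o-\theta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inertial}]
For $r\leq\kb$ let $\Omega(r)=\max\{o_j:\rho_j\leq r\}$, with $\max\emptyset=0$. Let $r_1=\kappa_*/(2C_2)$, and take $C_0\geq2C_2$.

If $r\leq r_1$ and $\rho_j\leq\delta r$, all the nodes in Lemma~\ref{l:contract} have $\rho\leq r$. We apply that lemma with $o$ decreasing to $\max\{\Omega(r),C_2(\vartheta+r/\kappa_*)\}$. This number is at most $\Theta$, and its second entry is at most $1$. Setting $s=1-1/(4\Theta)$, we get
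\[
\Omega(\delta r)\leq s\max\{\Omega(r),\,2C_2\vartheta,\,r/r_1\}.
\]
Since $\delta\leq s$, induction gives $\Omega(\delta^nr_1)\leq\max\{2C_2\vartheta,\Theta s^n\}$. Together with $o_j\leq\Theta$, this is the claimed estimate, with $\delta^\alpha=s$.

Finally $\rho_\emptyset=\nu/\lambda$. By Lemma~\ref{l:crude}, $\rho_j\leq\delta^{-|j|}\nu/\lambda$ whenever the right-hand side is at most $\kb$.
\end{proof}

\section{Structure function}\label{s:structure}

We fix generic admissible data. The symbol $\Lim$ stands for any limit point obtained by letting time tend to infinity and then $\nu\to0$. Define
\[
u_j=\prod_{k\leq j}\frac{q_k^*}\lambda=u_\emptyset\prod_{\emptyset<k\leq j}\Bigl(\frac{W_k}\lambda\Bigr)^{1/3},\qquad u_\emptyset=(\lambda M)^{-1/3},
\]
so that $v_j/u_j=\prod_{k\leq j}\sigma_k$.

In the steady case $u$ depends neither on $t$ nor on $\nu$. The weights of each set of siblings are a permutation of the values of $W$, selected by the initial datum. So $u$ is the constant solution of a model with repeated coefficients in the sense of~\cite{BM}, with ratio $\lambda$.

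\begin{thm}\label{t:steady}
In the steady case, let $\Rey_j=\lambda^{-|j|}u_j/\nu$. Then
\[
\limsup_{t\to\infty}\Bigl|\log\frac{v_j(t)}{u_j}\Bigr|\leq C\,\Rey_j^{-\alpha}\qquad\text{whenever }\Rey_j\geq C .
\]
In particular $\Lim S_p(n,t)=u_\emptyset^p\lambda^{-n\zeta_p}$ for all $n$ and $p\geq0$. The function $\zeta_p$ satisfies $\zeta_3=1$, and is strictly concave unless $W\equiv1$.
\end{thm}

\begin{proof}
Here $\vartheta=0$, and $\rho$ at least doubles at each generation. Summing the estimate of Theorem~\ref{t:inertial} along a branch gives
\begin{equation}\label{e:vu}
\limsup_{t\to\infty}|\log(v_j/u_j)|\leq C\rho_j^\alpha,\qquad j\in\cI .
\end{equation}
It follows that
\begin{equation}\label{e:rhoRe}
\rho_j\asymp1/\Rey_j\qquad\text{if }j=\emptyset\text{ or }\jb\in\cI .
\end{equation}
The number $\Rey_j$ decreases along branches, since $W\leq\lambda$. If $j\notin\cI$, we apply~\eqref{e:rhoRe} to the first node $i\leq j$ outside $\cI$ and find $\Rey_j\leq\Rey_i\leq C$. So nodes with large $\Rey_j$ lie in $\cI$, which proves the estimate.

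Summing over one generation at a time gives $N^{-n}\sum_{|j|=n}u_j^p=u_\emptyset^p\lambda^{-n\zeta_p}$. Strict concavity follows from H\"older's inequality and its case of equality.
\end{proof}

\begin{remark}\label{r:K41}
If $Z(0)=0$, then $Z\equiv0$ and the system is the model of the trivial cell $E=\{0\}$. This cell satisfies (A) and (B) for $W\equiv1$, with $\mathcal S=\emptyset$. Theorem~\ref{t:steady} then gives convergence to the Kolmogorov state $\lambda^{-(|j|+1)/3}$. An arbitrarily small generic perturbation of the data therefore changes the exponents.
\end{remark}

In the rotating case the phases of different generations are coupled, and we do not know their joint law. The separation of their speeds is a sufficient substitute.

\begin{thm}\label{t:rotating}
In the rotating case, for every $p\geq0$ and every node $j$ of generation $n$, both
\[
\Lim S_p(n,t)\qquad\text{and}\qquad\Lim\frac1T\int_0^Tv_j(t)^p\,dt
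\]
are of the form $u_\emptyset^p\,\lambda^{-n\zeta_p}\,e^{O((1+p)(1+n)\vartheta)}$.
\end{thm}

\begin{proof}
We may replace $\vartheta$ by a slightly larger number and let it decrease at the end. By Theorem~\ref{t:inertial}, for small $\nu$ there is $t_0$ such that $\sigma_k=e^{O(\vartheta)}$ for $t\geq t_0$ and $|k|\leq n$. The claim on $S_p$ follows from~\eqref{e:riemann}.

Let $j_0<\dots<j_n=j$ be the branch to $j$, and put $r(\phi)=(W(e^{i\phi})/\lambda)^{1/3}$. There are phases $\phi_l=\omega\tau_{j_l}+\text{const}$ with $q^*_{j_{l+1}}=\lambda r(\phi_l)$ for $l<n$. For $t\geq t_0$,
\begin{equation}\label{e:phases}
\frac{d\phi_{l+1}}{d\phi_l}=q_{j_{l+1}}=\lambda r(\phi_l)e^{O(\vartheta)}\geq\frac{q_-}2\geq2 .
\end{equation}
Define
\[
w_l=\prod_{i<l}r(\phi_i)^{p-1},\qquad I_l(T)=\lambda^{-l}\int_{t_0}^Tw_l\,\phi_l'\,dt .
\]
By~\eqref{e:phases},
\[
I_{l+1}=e^{O(\vartheta)}\lambda^{-l}\int_{t_0}^Tw_l\,r(\phi_l)^p\phi_l'\,dt .
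\]
Split $[t_0,T]$ into intervals on which $\phi_l$ increases by $2\pi$, and one remainder. On each interval, $\phi_i$ increases by at most $2\pi(2/q_-)^{l-i}$ for $i<l$. So $\log w_l$ varies there by $O((1+p)L/q_-)=O((1+p)\vartheta)$, uniformly in $l$. The mean of $r^p$ over a period is $\lambda^{-\zeta_p}$. Hence
\[
I_{l+1}=e^{O((1+p)\vartheta)}\lambda^{-\zeta_p}I_l
\]
up to a term bounded as $T\to\infty$. Finally $\phi_l'=\omega\lambda^{l+2}v_{j_l}$ gives
\[
I_0=\omega\lambda^2u_\emptyset(T-t_0)e^{O(\vartheta)},\qquad
\int_{t_0}^Tv_j^p\,dt=\frac{u_\emptyset^{p-1}}{\omega\lambda^2}\,I_n\,e^{O((1+p)(1+n)\vartheta)} .
\]
Dividing by $T$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Take $D=1+\frac15\cos\phi$ and the cell~\eqref{e:four}. For large $\lambda$, $W=D^{3/2}/M$ is a profile with $\vartheta=O(\lambda^{-2/3})$. Moreover $\lambda^{2\zeta_2-\zeta_4}=\int D^2=1.02$. By Theorem~\ref{t:rotating}, the ratio in the statement is $(1.02)^{|j|}e^{O((1+|j|)\vartheta)}$. It remains to fix $\lambda$ large.
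\end{proof}

\begin{remark}
Each coordinate of a solution is bounded and uniformly Lipschitz in time. Average the time shifts of the solution over $[0,T]$ and over the compact closure of the symmetry group. Any weak limit on path space, as $T\to\infty$, is a stationary and homogeneous statistical solution. As $\nu\to0$ its moments obey the laws of Theorem~\ref{t:steady} or~\ref{t:rotating}. This provides intermittent solutions of the kind discussed in~\cite{BM,ACM}.
\end{remark}

\subsection{Comparison to other models}

We now choose the profile so as to imitate a given law. Approximating concave exponents by finite sums of powers is a known device for prescribed fields, see~\cite{CS}. Here the fields are produced by the evolution.

\begin{proof}[Proof of Theorem~\ref{t:C}]
Take the tangents $c_i+s_ip$ to $\zeta$ at points $0=p_1<\dots<p_I=P$, one of which is $3$. Their minimum $\tilde\zeta$ is as close to $\zeta$ as we wish, and $\tilde\zeta(3)=1$. We have
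\[
0=c_1\leq\dots\leq c_I=c,\qquad\tfrac23>s_1\geq\dots\geq s_I>0 .
\]
In this proof the constants depend on $\zeta$ and on these points, but not on $\lambda$.

In the steady case, for each $i\geq2$ give the value $\lambda^{1-3s_i}$ to $\lceil\lambda^{3-c_i}/(2I)\rceil$ elements of $G$. For large $\lambda$ at least $N/4$ elements remain, and we give them the value $\lambda^{1-3s_1}$. The resulting function satisfies
\begin{equation}\label{e:powers}
\int W^{p/3}\asymp\sum_i\lambda^{p/3-c_i-s_ip}\asymp\lambda^{p/3-\tilde\zeta(p)},\qquad0\leq p\leq P .
\end{equation}
Its mean is comparable to $1$, so normalizing preserves~\eqref{e:powers}. Since $|1-3s_i|<1$, we obtain a profile for large $\lambda$. Its exponents differ from $\tilde\zeta$ by at most $C/\log\lambda$.

Now suppose that $c+s_1<1$. For $i\geq2$, put the value $\lambda^{1-3s_i}$ on an arc of length $\lambda^{-c_i}/I$. Flank it with two arcs of length $\lambda^{-c}/I$, on which $\log W$ passes linearly to the background value $(1-3s_1)\log\lambda$. All these arcs can be taken disjoint. The flanks contribute at most a constant times the term $i=I$, so~\eqref{e:powers} holds. Also $L\leq C\lambda^c\log\lambda$.

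Replace $W^{2/3}$ by its Fej\'er mean of degree $N-1$. As the kernel is positive, this preserves the upper and lower bounds and the bound on the logarithmic derivative. The relative change is at most $CL\lambda^{4/3}N^{-1}\log N$, which tends to $0$. After normalizing,
\[
\vartheta\leq C\lambda^{c+s_1-1}\log\lambda\to0 .
\]
So we have a profile for large $\lambda$. By Theorem~\ref{t:rotating}, the upper and lower exponents of the time averages along any branch differ from $\tilde\zeta$ by at most $C/\log\lambda$.
\end{proof}

The law of She and L\'ev\^eque~\cite{SL},
\[
\zeta(p)=\frac p9+2-2\Bigl(\frac23\Bigr)^{p/3},
\]
has $\frac19<\zeta'<0.382$ and $c<2$. It is therefore reproduced by spatial averages on every interval $[0,P]$. For $P=8$ one finds $c<0.59$, so on $[0,8]$ it is also reproduced by time averages at each cube. The log-normal law~\cite{K62}, $\frac p3+\frac\mu{18}(3p-p^2)$ with $\mu=0.2$, is covered up to $P=16$ and $P=7$ respectively.

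\section{Fractality}\label{s:fractal}

In this section we consider the steady case, with generic admissible data. The mean viscous dissipation of the modes inside $Q_j$ is
\[
\mathcal E_j(T)=\frac\nu T\int_1^T\sum_{k\geq j}N^{-|k|}\lambda^{2|k|}|V_k(t)|^2\,dt .
\]
Let $\mu$ be the probability measure on the unit cube with $\mu(Q_j)=\prod_{\emptyset<k\leq j}W_k/N$.

\begin{thm}\label{t:diss}
For every $j$, $\Lim\mathcal E_j(T)=u_\emptyset\,\mu(Q_j)$. In particular the total dissipation tends to $u_\emptyset>0$. The measure $\mu$ is carried by a set of Hausdorff dimension
\[
\Delta=3-\langle W\log_\lambda W\rangle=2+3\zeta_3',
\]
and vanishes on sets of smaller dimension. We have $\Delta<3$ unless $W\equiv1$.
\end{thm}

\begin{proof}
By the decay in Theorem~\ref{t:wp}, we can sum~\eqref{e:energy} over the subtree of $j$ with weights $N^{-|k|}$. The energy is bounded for $t\geq1$. Hence, as $T\to\infty$,
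\[
\mathcal E_j(T)-\frac{N^{-|j|}}T\int_1^T\Pi_j\,dt\to0 .
\]
Theorems~\ref{t:inertial} and~\ref{t:steady} give
\[
\Lim\Pi_j=\lambda^{|j|}D_ju_\jb^2u_j=u_\emptyset\prod_{\emptyset<k\leq j}W_k,
\]
with $u_{\bar\emptyset}=1$. This proves the first claim.

The dimension is a classical computation, and agrees with the one in~\cite{BM}. Let $Q_{x_n}$ be the cube of generation $n$ containing $x$. Under $\mu$ the variables $W_{x_n}$, $n\geq1$, are independent, with the law of $W(g)$ when $g$ has probability $W(g)/N$. By the law of large numbers,
\[
\frac{\log\mu(Q_{x_n})}{\log\lambda^{-n}}\to\Delta\qquad\mu\text{-almost everywhere.}
\]
Billingsley's lemma~\cite{Bil} says that a Borel set of positive $\mu$-measure, at every point of which this limit holds, has dimension $\Delta$. Both assertions on dimension follow. The last claim is Jensen's inequality.
\end{proof}

The estimates hold all the way to the boundary of $\cI$, whose depth varies from point to point. This lets us prove the relation between gradients and Reynolds number that Nelkin~\cite{Nel} deduced from multifractal phenomenology. The $p$-th moment of the gradient is represented by
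\[
\mathcal G_p(t)=\sum_{j\in J}N^{-|j|}\bigl(\lambda^{|j|}|V_j(t)|\bigr)^p .
\]

\begin{thm}\label{t:nelkin}
Let $p>0$ and let $s>0$ be the unique solution of $s+\zeta_s=2p$. For small $\nu$,
\[
\liminf_{t\to\infty}\mathcal G_p(t)\asymp\limsup_{t\to\infty}\mathcal G_p(t)\asymp\nu^{p-s}.
\]
\end{thm}

\begin{proof}
The function $\zeta$ is non-decreasing because $W\leq\lambda$, so $s$ is well defined. Each node of $\cI$ has either all or none of its children in $\cI$. Hence the leaves $\mathcal L$ of $\cI$ partition the unit cube. For $j\in\mathcal L$ we have $\delta\kb<\rho_j\leq\kb$, so $u_j\asymp\nu\lambda^{|j|}$ by~\eqref{e:rhoRe}.

Let $\Sigma=\sum_{j\in\mathcal L}N^{-|j|}(\lambda^{|j|}u_j)^p$. Along a branch, $\lambda^{|j|}u_j$ grows by a factor at least $q_-\geq2$ per generation. By~\eqref{e:vu}, the contribution of $\cI$ to $\mathcal G_p$ is therefore comparable to $\Sigma$ for large $t$.

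At a leaf, $\limsup\mathcal R_j\leq C$. By~\eqref{e:tail}, at each further generation this upper limit is at most $\kb$ times the previous one, and at most its square. Thus $\limsup\mathcal R_k\leq C\exp(-2^i/C)$ for nodes $k$ lying $i$ generations below $j\in\mathcal L$. It follows that
\[
\limsup\lambda^{|k|}|V_k|\leq C\lambda^{2i}e^{-2^i/C}\lambda^{|j|}u_j .
\]
The uniform decay in Theorem~\ref{t:wp} allows us to sum these upper limits. So the nodes outside $\cI$ contribute at most $C\Sigma$.

Finally, the quantity $N^{-|j|}\lambda^{|j|\zeta_s}u_j^s$ equals the sum of its values on $\cO_j$. Its sum over $\mathcal L$ is therefore $u_\emptyset^s$. Since $p-\zeta_s=s-p$, on $\mathcal L$ we have
\[
(\lambda^{|j|}u_j)^p=\lambda^{|j|\zeta_s}u_j^s\,(\lambda^{-|j|}u_j)^{p-s}\asymp\lambda^{|j|\zeta_s}u_j^s\,\nu^{p-s}.
\]
Hence $\Sigma\asymp\nu^{p-s}$.
\end{proof}

Theorem~\ref{t:A} follows from Theorems~\ref{t:steady}, \ref{t:diss} and~\ref{t:nelkin} and Remark~\ref{r:K41}.

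\appendix
\section{Appendix: construction of the cells}\label{a:cells}

We prove Proposition~\ref{p:cell}. The source of the instability is the following system, which has the equilibria $|z|=w=1$ when $b=0$.

\begin{lem}\label{l:pitch}
Let $z$ be real or complex and $w$ real, with
\[
\dot z=(1-w-b)z,\qquad\dot w=|z|^2-(1+b)w,
\]
where $b>-1$ is a continuous function of time. The set $|z|^2+(w-2)^2\leq5$, which is a neighbourhood of the origin, is invariant. There is an absolute $b_0>0$ such that a solution in this set, with $z(0)\neq0$ and $\bar b=\limsup|b|\leq b_0$, satisfies
\[
\limsup\Bigl(\Bigl|z-\frac{z(0)}{|z(0)|}\Bigr|+|w-1|\Bigr)=O(\bar b).
\]
\end{lem}

\begin{proof}
The derivative of $|z|^2+(w-2)^2$ is $-2(1+b)(|z|^2+w^2-2w)$. On the boundary of the set this equals $-(1+b)(|z|^2+w^2+1)<0$.

The variable $z$ never vanishes and keeps its direction. Put $X=|z|^2-1\in(-1,4]$, $Y=w-1$, $\varrho^2=X^2+Y^2$, and
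\[
U=\tfrac12\bigl(X-\log(1+X)\bigr)+\tfrac12Y^2-\tfrac1{20}XY .
\]
Since $X-\log(1+X)\geq X^2/10$, we have $U\geq\varrho^2/40$. For $\varrho\leq\frac12$ we have $U=O(\varrho^2)$. From $\dot X=-2(1+X)(Y+b)$ and $\dot Y=X-Y-bw$,
\[
\dot U=-Y^2+\frac{(1+X)Y^2}{10}-\frac{X^2-XY}{20}+O(|b|\varrho)\leq-\frac{\varrho^2}{40}+O(|b|\varrho).
\]
Take $b_1$ slightly larger than $\bar b$. For large times, $U$ decreases at a definite rate outside a disc of radius $O(b_1)$. So $\limsup U=O(b_1^2)$, and we let $b_1\downarrow\bar b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cell}]
We build an $H$-equivariant field $F_0$ for which (A) and (B) hold with $\omega=0$, uniformly for all $h\in H$ in place of $g\in G$, and with $1/20$ in place of $1/10$. This settles the steady case. In the rotating case we put $F=F_0+\omega\mathcal J$, where $\mathcal J$ is the skew-symmetric generator of the circle action. Solutions of~\eqref{e:cell} are then those for $F_0$, rotated by $e^{i\omega\tau}$. The quantity $\xi\cdot A\xi$ is unchanged, and the last inequality of (A) holds for small $\omega$.

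\emph{The cell~\eqref{e:four}.} Apply Lemma~\ref{l:pitch} in the time $\tau/100$, with $b=100\beta$. Then $|z|\leq\sqrt5$, so $d_h\in[0.55,1.45]\subset[d_-,d_+]$. Moreover
\[
|\ell(hF_0)|\leq\sqrt5(1+\sqrt5)/500<d_h/20,\qquad\xi\cdot A\xi=(|z|^2-w^2)/100 .
\]
So (A) and (B) follow from the lemma if $C_1$ is large enough. We also take $C_1\geq100$.

\emph{The general cell.} Let $z\in\R^m$ in the steady case. In the rotating case let $m=1$ and $z\in\C=\R^2$. The group $H$ acts by coordinatewise multiplication. Let $\mathcal K$ be the convex set where all $|z^i|^2\leq5$. The polynomial $s(z)=z(5-|z|^2)^2/16$ maps $\{|z|^2\leq5\}$ into $\{|z|\leq1\}$, and fixes the points with $|z|=1$. In the steady case set
\[
\mathcal P(z)=\sum_{h\in H}D(h)\prod_{i=1}^m\frac{1+h^is(z^i)}2 .
\]
In the rotating case let $\mathcal P(z)$ be the harmonic extension of $D$, evaluated at $s(z)$. In both cases $\mathcal P$ is a polynomial, and
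\[
\mathcal P|_H=D,\qquad\langle\mathcal P(gz)\rangle_{g\in G}=1,\qquad2d_-\leq\mathcal P\leq d_+/2\ \text{ on }\mathcal K .
\]
In the rotating case the middle identity holds because $D$ has degree less than $N$. Write $\mathcal P(z)=1+\sum_{r=1}^{n_0}\mathcal P_r\cdot z^{\otimes r}$, with real symmetric tensors $\mathcal P_r$.

We need to express $\mathcal P(z)$ as a linear function of the modes. To this end let $\xi=(z,w,y,x)$, where $w\in\R^m$ is fixed by $H$, and $y_r,x_r$ are symmetric tensors of order $r=1,\dots,n_0$. Put $y_0=1$ and $y_{n_0+1}=0$. Denote by $z\odot$ the symmetrized product with $z$, and by $z\lrcorner$ its adjoint. The field $F_0$ is given by
\begin{align*}
\dot z^i&=K(1-w^i)z^i,&\dot y_r&=K\bigl[r(z\odot y_{r-1}-y_r)-\epsilon_0(r+1)\,z\lrcorner y_{r+1}\bigr],\\
\dot w^i&=K(|z^i|^2-w^i),&\dot x_r&=\tfrac1{20}(y_r/c_r-x_r).
\end{align*}
The constants $c_r$ solve the linear system
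\[
r(c_{r-1}-c_r)=\epsilon_0m(r+1)c_{r+1},\qquad c_0=1,\quad c_{n_0+1}=0 .
\]
They tend to $1$ as $\epsilon_0\to0$. For every $h_0\in H$, the point
\[
z=h_0,\qquad w^i=1,\qquad y_r=c_rh_0^{\otimes r},\qquad x_r=h_0^{\otimes r}
\]
is an equilibrium, which we call $\xi_*(h_0)$.

The quadratic terms of $F_0$ conserve $|z|^2+|w|^2+\sum\epsilon_0^r|y_r|^2+\sum|x_r|^2$, which we take as $|\xi|^2$. Let $\ell(\xi)=\sum\mathcal P_r\cdot x_r$. Then $\sum_g\ell(g\xi)=0$, because the powers $z^{\otimes r}$ span the symmetric tensors. So we have a cell. Let $\mathcal S=\bigcup_i\{z^i=0\}$ and $h_0^i=z^i(0)/|z^i(0)|$. We shall choose $\epsilon_0$ small, then $K\geq1$ large, then $r_0$ small. Until the last step, $C$ depends only on $\mathcal P$ and $m$.

\emph{Stability of $y$.} Consider a solution of~\eqref{e:cell}. Lemma~\ref{l:pitch}, with $b=\beta/K$, shows that $z\in\mathcal K$ and that $w$ is bounded. Given $z$ and $\beta$, the equation for $y$ is affine. Use the norm $\|y\|^2=\sum\theta^r|y_r|^2$. If $\epsilon_0\leq\theta$, the off-diagonal terms contribute at most $CK\sqrt\theta\|y\|^2$ to the energy estimate. Fix $\theta$ small. Then the homogeneous equation contracts at rate at least $K/2+\beta\geq K/4$. Consequently, if $\hat y$ satisfies the equation for $y$ up to a residual $f$,
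\begin{equation}\label{e:stab}
|y-\hat y|(\tau)\leq Ce^{-K\tau/4}|y-\hat y|(0)+C\int_0^\tau e^{-K(\tau-\tau')/4}|f(\tau')|\,d\tau' .
\end{equation}

\emph{Proof of (A).} Consider an auxiliary random particle $X$ which starts at $0$, moves by $\dot X=K(z(\tau)-X)$, and is reset to $0$ at rate $\beta_+(\tau)=\max(\beta(\tau),0)$. It stays in $\mathcal K$. Its moments $\hat y_r=\mathbb E X^{\otimes r}$ are bounded and satisfy
\[
\dot{\hat y}_r=Kr(z\odot\hat y_{r-1}-\hat y_r)-\beta_+\hat y_r .
\]
The residual is at most $C(K\epsilon_0+1)$, however large $\beta$ is. By~\eqref{e:stab}, $y$ is bounded, and
\[
\tilde d_h\coloneqq1+\sum_r\mathcal P_r\cdot hy_r/c_r
\]
differs from $\mathbb E\,\mathcal P(hX)$ by at most $C(|y(0)|+\epsilon_0+1/K)$. We choose the parameters so that $\frac32d_-\leq\tilde d_h\leq\frac34d_+$. The variable $x$ is bounded because $\frac1{20}+\beta\geq\frac1{40}$. Moreover
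\begin{equation}\label{e:filter}
\dot d_h=\tfrac1{20}(\tilde d_h-d_h)+\beta(1-d_h).
\end{equation}
Recall that $d_-\leq\frac12$, $d_+\geq2$ and $\beta\geq-d_-/100$. So the right-hand side is positive at $d_h=d_-$ and negative at $d_h=d_+$. For small $r_0$, $d_h$ starts between these values, and it stays there. Finally $\ell(hF_0)=(\tilde d_h-d_h)/20\geq-d_h/20$.

\emph{Proof of (B).} Lemma~\ref{l:pitch} gives $\limsup|z-h_0|\leq C\bar\beta/K$. Apply~\eqref{e:stab} with the constant $\hat y_r=c_rh_0^{\otimes r}$. The residual is at most $C(K|z-h_0|+|\beta|)$, so $\limsup|y-\hat y|\leq C\bar\beta/K$. Write $D_h=D(hh_0)$. For large $K$ we get $\limsup|\tilde d_h-D_h|\leq\bar\beta$. Then~\eqref{e:filter} gives, uniformly in $h$,
\[
\limsup|d_h-D_h|\leq40\bar\beta\bigl(\tfrac1{20}+|1-D_h|\bigr)\leq21\bar\beta D_h/d_- .
\]
Since $\bar\beta/d_-\leq1/100$, the first estimate of (B) follows. The equation for $x$ now shows that $\limsup|\xi-\xi_*(h_0)|\leq C\bar\beta$. The polynomial $\xi\cdot A\xi=\xi\cdot F_0(\xi)$ vanishes at $\xi_*(h_0)$. The second estimate follows for a large enough $C_F$, depending on the cell.
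\end{proof}

\end{document}
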